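\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newcommand{\cH}{\mathscr H}
\newcommand{\cT}{\mathscr T}
\newcommand{\cD}{\mathscr D}
\newcommand{\thick}{\mathrm{thick}(\cH)}

\subjclass[2020]{18G80,18E10}
\title[A short proof of Hubery's theorem]{A short proof of Hubery's theorem on the bounded derived category of an hereditary abelian category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

When an abelian category $\cH$ is hereditary, each object of $\cD^b(\cH)$ is a finite sum of shifted objects of $\cH$, and each morphism is a matrix of homomorphisms and extension classes. The exact triangles are much less visible, and they are the obstacle to recognising $\cD^b(\cH)$ inside a given triangulated category $\cT$. Ringel \cite{Ringel} constructed an equivalence of additive categories, leaving its exactness unproved. A triangle equivalence was obtained by Berg and van Roosmalen \cite{BvR} when $\cT$ is itself a bounded derived category, and by Chen and Ringel \cite{CR} when $\cT$ is algebraic. The algebraic case also follows from work of Keller and Vossieck \cite{KV}, as explained in \cite[Section 4]{Hubery}. These arguments all need an enhancement of $\cT$, and it was Hubery \cite{Hubery} who showed that one can do without.

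The purpose of this note is to give a simpler proof of his theorem.

\begin{Thm}[Hubery]
For every admissible hereditary abelian subcategory $\cH$ of a triangulated category $\cT$, the inclusion extends to a triangle equivalence from $\cD^b(\cH)$ to the smallest thick subcategory of $\cT$ containing $\cH$.
\end{Thm}

Our argument for exactness uses only the vanishing of negative extensions in $\cT$, so it also gives the following.

\begin{Cor}
If the heart $\cH$ of a t-structure on a triangulated category $\cT$ is hereditary as an abelian category, then the inclusion extends to a triangle functor $\cD^b(\cH)\to\cT$.
\end{Cor}

The proof in \cite{Hubery} is the only one we know of for arbitrary $\cT$. Its key lemma recovers an exact triangle from four others, and is applied with the help of two reformulations of the Octahedral Axiom involving Mayer--Vietoris triangles. An induction on amplitude reduces to triangles with one term in $\cH$. These are then treated in four cases, one of which requires a classification of the triangles on a morphism in $\cH$.

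Here a triangle is recovered from just two others, using the Octahedral Axiom in its ordinary form. We can always arrange that one of the two comes from a short exact sequence, and that the other has a shorter cohomology sequence than the triangle we began with. A single induction then finishes the proof, with no cases left over.

Several ingredients are borrowed. The functor is Ringel's; see also \cite[Theorem 2.3]{CR}. The idea of splitting one term of a triangle by degree, so that a vanishing Hom group removes the ambiguity in an octahedron, is Hubery's. Induction on the length of the cohomology sequence was used earlier in \cite{RVN} to prove the exactness of a different functor. We rely on none of the results of these papers.

Sections \ref{Sec:adm} and \ref{Sec:her} contain standard preliminaries, and the new argument is in Section \ref{Sec:exact}. An appendix checks the signs in the one octahedron that we use.

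\section{Admissible subcategories}\label{Sec:adm}

Throughout, $\cT$ is a triangulated category, and as usual we treat its shift as an automorphism. Following \cite{BBD,Hubery}, a full additive subcategory $\cH\subset\cT$ is called admissible if it is closed under extensions and $\Hom_\cT(\cH,\cH[n])=0$ for $n<0$. It is admissible abelian if, in addition, $\cH$ is abelian and its short exact sequences are precisely the pairs $(i,p)$ occurring in exact triangles
\[ A \xrightarrow{\ i\ } M \xrightarrow{\ p\ } C \xrightarrow{\ h\ } A[1], \qquad A,M,C\in\cH. \]
The heart of any t-structure is admissible abelian \cite[Th\'eor\`eme 1.3.6]{BBD}. In particular, every abelian category is admissible abelian in its bounded derived category.

The following is well known; see \cite{Dyer}.

\begin{Lem}\label{Lem:Ext}
For $\cH\subset\cT$ admissible abelian, the rule $(i,p)\mapsto h$ defines an isomorphism of bifunctors $\Ext^1_\cH(C,A)\xrightarrow\sim\Hom_\cT(C,A[1])$.
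\end{Lem}

\begin{proof}
Let $(i,p,h)$ and $(i',p',h')$ be exact triangles with terms in $\cH$, and let $(x,y,z)$ be a morphism between their short exact sequences. Axiom (TR3) completes $(x,y)$ to a morphism of triangles, whose third component must be $z$ because $p$ is an epimorphism in $\cH$. Hence $h'z=x[1]h$. This shows that the rule is well defined and natural in both variables, and a natural map between additive functors is additive. It is surjective because $\cH$ is closed under extensions, and injective because two sequences with the same $h$ are equivalent by (TR3).
\end{proof}

\section{Admissible hereditary subcategories}\label{Sec:her}

An admissible subcategory $\cH\subset\cT$ is called admissible hereditary if we also have $\Hom_\cT(\cH,\cH[n])=0$ for $n\geq2$.

\begin{Lem}
An admissible hereditary abelian subcategory $\cH\subset\cT$ is an hereditary abelian category, that is, $\Ext^2_\cH=0$.
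\end{Lem}

\begin{proof}
Each element of $\Ext^2_\cH(C,A)$ is the Yoneda product of a short exact sequence $0\to A\to M\to B\to0$ with a class in $\Ext^1_\cH(C,B)\cong\Hom_\cT(C,B[1])$. Since $\Hom_\cT(C,A[2])=0$, this class lifts to $\Ext^1_\cH(C,M)$, so the product is zero.
\end{proof}

We need two standard facts about an hereditary abelian category $\cH$, for which see \cite[Section 1.6]{Krause}. First, there are no non-zero morphisms $A\to B[n]$ in $\cD^b(\cH)$ when $A,B\in\cH$ and $n\neq0,1$. Second, every object of $\cD^b(\cH)$ is isomorphic to a complex with zero differential. We may therefore replace $\cD^b(\cH)$ by the equivalent full triangulated subcategory $\cD$ formed by such complexes. Its objects are the finite sums
\[ X=\bigoplus_nX^n[-n], \qquad X^n=H^n(X)\in\cH. \]

Writing $\thick$ for the smallest thick subcategory of $\cT$ containing $\cH$, the statement to be proved is the following.

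\begin{Thm}[{\cite[Theorem 3.2]{Hubery}}]\label{Thm:Main}
If $\cH\subset\cT$ is admissible hereditary abelian, then there is a triangle equivalence $F\colon\cD\xrightarrow\sim\thick$ which restricts to the identity on $\cH$.
\end{Thm}

\section{Proof of Theorem \ref*{Thm:Main}}\label{Sec:proof}

We begin with Ringel's functor. For $A,B\in\cH$ and $k\in\mathbb Z$ there is an isomorphism
\[ \gamma\colon\Hom_\cD(A,B[k])\longrightarrow\Hom_\cT(A,B[k]). \]
For $k=0$ it is the identity. For $k=1$ we identify both groups with $\Ext^1_\cH(A,B)$ by Lemma \ref{Lem:Ext}. For all other $k$ both groups vanish. These maps respect composition, by the naturality in Lemma \ref{Lem:Ext} and because a composite of two morphisms of degree one is zero on both sides.

Let $FX$ be the sum $\bigoplus_nX^n[-n]$ formed in $\cT$. A morphism in $\cD$ is a matrix whose entries have the form $\phi[m]$ with $\phi\colon A\to B[k]$ and $A,B\in\cH$, and we let $F$ replace each such entry by $\gamma(\phi)[m]$. This gives a fully faithful additive functor $F\colon\cD\to\cT$ which is the identity on $\cH$. The evident isomorphism $F(X[1])\cong(FX)[1]$ is natural, since shifting a matrix shifts its entries, and we treat it as an identification.

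Say that $F$ \emph{preserves} an exact triangle of $\cD$ if the image of that triangle is exact in $\cT$. The definition of $\gamma$ and the admissibility of $\cH$ give respectively
\begin{enumerate}
\item[(F1)] $F$ preserves every exact triangle whose three terms lie in $\cH$;
\item[(F2)] $\Hom_\cT(F\cH,F\cH[n])=0$ for all $n<0$.
\end{enumerate}

\subsection{Proof that \textit{F} is a triangle functor}\label{Sec:exact}

In this subsection $F\colon\cD\to\cT$ can be any additive functor commuting with the shift. Such a functor preserves each exact triangle with a zero term, and the triangles it preserves are closed under rotation and finite direct sums.

The first lemma is the Octahedral Axiom for the composite $Y\to A\oplus B\to B$. The signs are checked in Appendix \ref{App}.

\begin{Lem}\label{Lem:Oct}
In any triangulated category, suppose we are given exact triangles
\begin{gather}
X \xrightarrow{\ f\ } Y \xrightarrow{\binom ab} A\oplus B \xrightarrow{(\alpha,\beta)} X[1], \label{T1}\\
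E \xrightarrow{\ v\ } Y \xrightarrow{\ b\ } B \xrightarrow{\ e\ } E[1]. \label{T2}
\end{gather}
Then there is a morphism $u\colon X\to E$, with $vu=f$ and $u[1]\beta=e$, such that
\begin{equation}
X \xrightarrow{\ u\ } E \xrightarrow{\ av\ } A \xrightarrow{\ \alpha\ } X[1] \label{T3}
\end{equation}
is an exact triangle.
\end{Lem}

When there are no non-zero morphisms $B\to A$, the last two triangles determine the first. We use this in the following form.

\begin{Lem}[Key Lemma]\label{Lem:Key}
Take triangles \eqref{T1}, \eqref{T2} and \eqref{T3} in $\cD$ as above, and assume that $\Hom_\cT(FB,FA)=0$. If $F$ preserves \eqref{T2} and \eqref{T3}, then it preserves \eqref{T1}.
\end{Lem}

\begin{proof}
Choose an exact triangle in $\cT$ of the form
\begin{equation}\label{T4}
X' \xrightarrow{\ f'\ } FY \xrightarrow{\binom{Fa}{Fb}} FA\oplus FB \xrightarrow{(\alpha',\beta')} X'[1].
\end{equation}
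Apply Lemma \ref{Lem:Oct} to this triangle and the image of \eqref{T2}. We obtain a morphism $u'$, with $(Fv)u'=f'$ and $u'[1]\beta'=Fe$, and an exact triangle
\[ X' \xrightarrow{\ u'\ } FE \xrightarrow{F(av)} FA \xrightarrow{\ \alpha'\ } X'[1]. \]
The image of \eqref{T3} is an exact triangle with the same middle map, so the two are isomorphic by an isomorphism which is the identity on $FE$ and $FA$. Using it to replace $X'$, we may assume that $X'=FX$, $u'=Fu$ and $\alpha'=F\alpha$.

Now $f'=F(vu)=Ff$. Moreover $(Fu)[1](\beta'-F\beta)=Fe-Fe=0$, so $\beta'-F\beta$ factors through $F\alpha$ by way of a morphism $FB\to FA$. Hence $\beta'=F\beta$, and the image of \eqref{T1} is the exact triangle \eqref{T4}.
\end{proof}

\begin{Prop}\label{Prop:exact}
Let $\cH$ be an hereditary abelian category. An additive functor $F\colon\cD\to\cT$ which commutes with the shift and satisfies {\upshape(F1)} and {\upshape(F2)} is a triangle functor.
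\end{Prop}

\begin{proof}
An exact triangle $X\to Y\to Z\to X[1]$ in $\cD$ has a cohomology sequence
\[ \cdots\to X^n\to Y^n\to Z^n\to X^{n+1}\to\cdots. \]
We use induction on the length of this sequence, counted from its first non-zero term to its last. We may assume that $X$, $Y$ and $Z$ are all non-zero. Rotation does not change the length, so we may also assume that the first non-zero term is $Z^0$. The sequence then reads
\[ 0\to Z^0\to X^1\to Y^1\to Z^1\to X^2\to Y^2\to\cdots. \]
Put $B=Z^0$ and $A=\bigoplus_{n>0}Z^n[-n]$. Our triangle now has the form \eqref{T1}, and $\Hom_\cT(FB,FA)=0$ by (F2).

Write $Y=Y^1[-1]\oplus Y'$, where $Y'=\bigoplus_{n\geq2}Y^n[-n]$. As $\cH$ is hereditary, the morphism $b\colon Y\to B$ vanishes on $Y'$. As $\cH$ is closed under extensions in $\cD$, the other component $b_1$ of $b$ lies in an exact triangle
\[ M[-1]\longrightarrow Y^1[-1]\xrightarrow{\ b_1\ }B\longrightarrow M, \qquad M\in\cH. \]
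This is a rotation of a triangle with terms in $\cH$, so $F$ preserves it by (F1). Adding the trivial triangle $Y'\to Y'\to0\to Y'[1]$, we get a triangle \eqref{T2} which is preserved by $F$ and has $E=M[-1]\oplus Y'$.

Lemma \ref{Lem:Oct} now provides the triangle \eqref{T3}, whose cohomology sequence is
\[ 0\to X^1\to M\to Z^1\to X^2\to Y^2\to\cdots. \]
The term $Z^0$ has gone, $Y^1$ has become $M$, and all other terms are as before. Since $Y\neq0$, the original sequence extended at least as far as $Y^1$, so the new one is shorter. Thus $F$ preserves \eqref{T3} by induction, and it preserves \eqref{T1} by the Key Lemma.
\end{proof}

\subsection{The essential image}

We return to Ringel's functor, which we now know to be a fully faithful triangle functor. Its essential image is therefore a triangulated subcategory lying between $\cH$ and $\thick$. To see that it is closed under direct summands, it is enough to split each idempotent $\epsilon\colon X\to X$ in $\cD$.

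The maps $H^n(\epsilon)$ form an idempotent chain map $\epsilon_0\colon X\to X$, which splits because $\cH$ is abelian. The morphism $w=\epsilon\epsilon_0+(1-\epsilon)(1-\epsilon_0)$ induces the identity on cohomology, so is invertible in $\cD$, and it satisfies $\epsilon w=w\epsilon_0$. Hence $\epsilon$ splits as well. The essential image of $F$ is thus $\thick$, and Theorem \ref{Thm:Main} is proved. \qed

\section{Hereditary hearts}

The hypothesis that $\Hom_\cT(\cH,\cH[n])=0$ for $n\geq2$ makes $F$ full, but it is not needed for $F$ to exist. The next result applies in particular to hearts of t-structures, and so contains the corollary in the introduction.

\begin{Cor}
If an admissible abelian subcategory $\cH\subset\cT$ satisfies $\Ext^2_\cH=0$, then its inclusion extends to a triangle functor $\cD^b(\cH)\to\cT$.
\end{Cor}

\begin{proof}
Define $\gamma$ as in Section \ref{Sec:proof}, taking it to be zero for $k\neq0,1$. To see that it still respects composition, we need $\eta[1]\xi=0$ for all morphisms $\xi\colon C\to B[1]$ and $\eta\colon B\to A[1]$ in $\cT$ with $A,B,C\in\cH$. Let $p\colon M\to B$ be the epimorphism in the extension with class $\eta$, so that $\eta p=0$. Since $\Ext^2_\cH(C,A)=0$, Lemma \ref{Lem:Ext} shows that $\xi$ factors through $p[1]$, as required. The same construction therefore gives an additive functor $F$ which commutes with the shift and satisfies (F1) and (F2), and Proposition \ref{Prop:exact} applies.
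\end{proof}

\appendix

\section{The Octahedral Axiom}\label{App}

We use the axiom in its usual form.

\subsection*{(TR4)}

Given morphisms $g\colon Y\to Z$ and $p\colon Z\to B$, together with exact triangles $(g,h,k)$, $(pg,e,l)$ and $(p,q,r)$, there is an exact triangle $(\phi,\psi,h[1]r)$ such that
\[ \phi h=ep, \qquad l\phi=k, \qquad \psi e=q, \qquad r\psi=g[1]l. \]

\subsection*{Proof of Lemma \ref*{Lem:Oct}}

Set $g=\binom ab$ and $h=(\alpha,\beta)$. Let $i\colon A\to A\oplus B$ be the inclusion and $p\colon A\oplus B\to B$ the projection. Rotating \eqref{T1}, \eqref{T2} and the split triangle $(i,p,0)$ gives exact triangles
\[ (g,h,-f[1]), \qquad (b,e,-v[1]), \qquad (p,0,-i[1]), \]
to which we apply (TR4). Write $\phi=u[1]$. The first relation gives $u[1]\beta=e$, the second gives $vu=f$, and the fourth gives $\psi=(av)[1]$. Thus $(u[1],(av)[1],-\alpha[1])$ is exact. Changing the signs of its first two maps yields an isomorphic triangle, and this is the threefold rotation of $(u,av,\alpha)$. \qed

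\end{document}
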